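\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title[Singular vectors via Baire category]{Singular vectors on manifolds and fractals via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kleinbock, Moshchevitin and Weiss on totally irrational singular vectors in subsets of $\R^n$. In place of an inductive construction, we write down one closed set on which the required inequalities hold everywhere, and check that its generic point is totally irrational. We also recover the applications to fractals and to real analytic submanifolds, the latter without semianalytic geometry.
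\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular vectors and irrationality measure functions}
Throughout, $n\ge2$, $\R_+=(0,\infty)$, $\|\cdot\|$ is the supremum norm, and $\langle x\rangle\df\operatorname{dist}(x,\Z)$. Call $\Phi:\Z^n\sm\{0\}\to\R_+$ {\sl proper} if all the sets $\{\bq:\Phi(\bq)\le t\}$ are finite. For such $\Phi$, the {\sl irrationality measure function} of $\bxi\in\R^n$ is
\[
\psi_{\Phi,\bxi}(t)\df\min\big\{\langle\bq\cdot\bxi\rangle:\ \bq\in\Z^n\sm\{0\},\ \Phi(\bq)\le t\big\},
\]
with $\min\varnothing=\infty$. It is non-increasing in $t$. Dirichlet's theorem gives $t^n\psi_{\|\cdot\|,\bxi}(t)\le1$ for $t\ge1$, and $\bxi$ is {\sl singular} if this product tends to $0$. The supremum of those $\gamma$ for which $t^\gamma\psi_{\|\cdot\|,\bxi}(t)$ stays bounded as $t\to\infty$ is the {\sl dual uniform exponent} $\hat\omega^*(\bxi)$.

Every rational affine hyperplane can be written as
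\[
A=\{\bxi\in\R^n:\bq\cdot\bxi=p\},\qquad (p,\bq)\in\Z^{n+1}\text{ primitive},\ \bq\ne0,
\]
and we put $|A|\df\|\bq\|$. For $\bxi\in A$ one has $\psi_{\Phi,\bxi}(t)=0$ as soon as $t\ge\Phi(\bq)$. The interesting singular vectors are therefore the {\sl totally irrational} ones, which lie on no such hyperplane.

\subsection{Khintchine's construction and its extensions}
The starting point of the subject is the following result of Khintchine \cite{Kh} (for $n=2$) and Jarn\'{\i}k \cite{J}.

\begin{theoremA}
For every non-increasing $\varphi:\R_+\to\R_+$, uncountably many totally irrational $\bxi\in\R^n$ satisfy $\psi_{\|\cdot\|,\bxi}(t)\le\varphi(t)$ for all large $t$.
\end{theoremA}

Khintchine's construction was carried over to divergent trajectories by Dani \cite{D} and Weiss \cite{W}; see \cite{M} for its history. Continuing \cite{KW}, Kleinbock, Moshchevitin and Weiss \cite{KMW} found conditions under which it can be run inside a given subset of $\R^n$. Together with Warren \cite{KMWW}, they later used the same strategy to treat countably many approximation problems at once, and streamlined the application to manifolds. Further developments are due to Datta and Tamam \cite{DT}, and to Hong, Kleinbock and Neckrasov \cite{HKN}, who build on the abstract theorem of \cite{KMWW}.

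\subsection{The main result}
Our purpose is to give a simpler proof of the main theorem of \cite{KMW}. A subset of $\R^n$ is {\sl locally closed} if it is the intersection of an open set and a closed set. Such a set is locally compact.

\begin{theorem}[{\cite[Theorem 1.1]{KMW}}]\label{main}
Suppose that $S\subset\R^n$ is nonempty and locally closed. Let $L_1,L_2,\dots$ and $L'_1,L'_2,\dots$ be closed subsets of $S$, no two of them equal and each lying in a rational affine hyperplane. For every $i$ fix such a hyperplane $A_i\supset L_i$. Suppose that:
\begin{itemize}
\item[\rm(a)] $\bigcup_iL_i\cup\bigcup_jL'_j$ is the set of points of $S$ which are not totally irrational;
\item[\rm(b)] $\bigcup_{|A_j|>T}(L_i\cap L_j)$ is dense in $L_i$, for all $i$ and all $T>0$;
\item[\rm(c)] $L_i\sm\big(\bigcup_{j\in F}L_j\cup\bigcup_{j\in F'}L'_j\big)$ is dense in $L_i$, for all $i$ and all finite sets $F,F'$ with $i\notin F$;
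\item[\rm(d)] $\bigcup_iL_i$ is dense in $S$.
\end{itemize}
Then, given a proper $\Phi$ and a non-increasing $\varphi:\R_+\to\R_+$, the set $S$ contains uncountably many totally irrational $\bxi$ with
\begin{equation}\label{goal}
\psi_{\Phi,\bxi}(t)\le\varphi(t)\quad\text{for all large }t.
\end{equation}
\end{theorem}

The choice $\Phi=\|\cdot\|$, $\varphi(t)=e^{-t}$ gives uncountably many totally irrational $\bxi\in S$ with $\hat\omega^*(\bxi)=\infty$. The consequences for weighted and simultaneous approximation \cite[Corollaries 1.3--1.5]{KMW} follow by varying $\Phi$ and by transference, and we have nothing to change there.

The proof in \cite{KMW} builds a sequence of nested open sets together with a sequence of hyperplanes, maintaining five conditions by induction. It then verifies \eqref{goal} between the heights of consecutive hyperplanes. Our proof constructs no sequences and compares no heights. It uses only Baire's theorem: {\it a nonempty locally compact metric space is not a countable union of nowhere dense subsets.}

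Baire's theorem is of no use in $S$ itself. For instance, the singular vectors in $\R^n$ form a meager set. We apply it instead to the closure of the set of {\it trivial} solutions, that is, points of $\bigcup_iL_i$, which satisfy a strict form of \eqref{goal} from a fixed time on. The point is that on any single $L_i$ this infinite system of inequalities reduces to a finite one, and so defines an open subset of $L_i$.

The geometric move in Step 2 below, along $L_i$ to a crossing and then away along $L_j$, is Khintchine's, in the form given to it in \cite{W,KMW}. Replacing a construction by a category argument in a well-chosen space is also a familiar device; see, for example, \cite{Ko}. What we contribute is the choice of the space, which we have not seen used for this problem.

\subsection{Applications to manifolds and fractals}
We also prove the two applications given in \cite{KMW}. By a {\sl perfect} set we mean a nonempty compact set without isolated points. Submanifolds are understood to be embedded, so they are locally closed.

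\begin{theorem}[{\cite[Theorem 1.6]{KMW}}]\label{fractals}
Let $S=S_1\times\dots\times S_n$, where each $S_k\subset\R$ is perfect, and the rational points of $S_k$ are dense in $S_k$ for $k=1,2$. Then $S$ admits collections $\{L_i\}$, $\{L'_j\}$, $\{A_i\}$ as in Theorem~\ref{main}.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{KMW}}]\label{manifolds}
Let $\cS\subset\R^n$ be a connected real analytic submanifold of dimension $d\ge2$ lying in no rational affine hyperplane. Then $\cS$ admits collections $\{L_i\}$, $\{L'_j\}$, $\{A_i\}$ as in Theorem~\ref{main}.
\end{theorem}

The verification of Theorem \ref{fractals} is that of \cite{KMW}, and is included for completeness. For Theorem \ref{manifolds}, the argument of \cite{KMW} passes to a surface and stratifies its hyperplane sections as semianalytic sets. In \S\S\ref{analytic}--\ref{manproof} we keep the coordinate slices used there, but replace both of these steps by Taylor's formula. In \S\ref{countable} we show that our proof of Theorem \ref{main} also works in the general setting of \cite{KMWW}.

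\section{Proof of Theorem \ref{main}}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: a closed set of solutions.} For $k\in\N$, the quantity $\psi_{\Phi,\bxi}(k)$ is a minimum of finitely many continuous functions of $\bxi$. Hence
\[
W_k\df\{\bxi\in\R^n:\psi_{\Phi,\bxi}(k)<\varphi(k+1)\}
\]
is open. Each $L_i$ is contained in all but finitely many $W_k$, because $\psi_{\Phi,\bxi}(k)$ vanishes on $A_i$ for large $k$. Some $L_i$ is nonempty by (d), so we can fix $k_0$ such that
\[
D\df\Big(\bigcup_iL_i\Big)\cap\bigcap_{k\ge k_0}W_k
\]
is nonempty. Only finitely many $W_k$ remove anything from a given $L_i$, so
\begin{equation}\label{open}
D\cap L_i\text{ is open in }L_i\text{ for every }i.
\end{equation}
Let $X$ be the closure of $D$ in $S$. By continuity, $\psi_{\Phi,\bxi}(k)\le\varphi(k+1)$ for all $\bxi\in X$ and $k\ge k_0$. Therefore
\[
\psi_{\Phi,\bxi}(t)\le\psi_{\Phi,\bxi}(\lfloor t\rfloor)\le\varphi(\lfloor t\rfloor+1)\le\varphi(t)\qquad(\bxi\in X,\ t\ge k_0),
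\]
and every point of $X$ satisfies \eqref{goal}.

\smallskip
{\it Step 2: if $R$ is one of the sets $L_i$, $L'_j$, then $R\cap X$ is nowhere dense in $X$.} Otherwise, since $R$ is closed in $S$, there is an open set $U$ with $\varnothing\ne U\cap D\subset R$. For some $i$ the set $U\cap D\cap L_i$ is nonempty, and by \eqref{open} it is open in $L_i$. By (b) it meets $L_j$ for infinitely many $j$, so it meets some $L_j\ne R$. By \eqref{open} again, $U\cap D\cap L_j$ is a nonempty open subset of $L_j$. It is contained in $R$, which contradicts (c).

\smallskip
{\it Step 3: Baire's theorem.} A totally irrational point of $X$ lies outside the dense subset $D$, so it is not isolated in $X$. Thus, by (a), the nonempty locally compact space $X$ is covered by the following nowhere dense sets: the countably many sets of Step 2, and one singleton for each totally irrational point of $X$. By Baire's theorem there are uncountably many such points.
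\end{proof}

\begin{remark}
The vectors obtained are dense in $S$. Indeed, let $V$ be an open set meeting $S$. By (d), $D\cap V$ is nonempty when $k_0$ is large, and the proof applies with $D\cap V$ in place of $D$.
\end{remark}

In both applications the $L_i$ will be nonempty, and we will check that
\begin{equation}\label{thin}
\begin{gathered}
\text{for every $i$, each of the sets $L_j$ ($j\ne i$) and each of the sets $L'_j$}\\
\text{meets $L_i$ in a nowhere dense subset of $L_i$.}
\end{gathered}
\end{equation}
This implies (c), since a finite union of nowhere dense sets is nowhere dense. It also shows that the $L_i$ differ from each other and from all the $L'_j$.

\begin{proof}[Proof of Theorem \ref{fractals}]
Let the $A_i$ be the hyperplanes $\{\xi_k=r\}$ with $k\in\{1,2\}$ and $r\in\Q\cap S_k$, so that $|A_i|$ is the denominator of $r$. Put $L_i\df S\cap A_i$. Let the $L'_j$ be the intersections of $S$ with the remaining rational affine hyperplanes, listed without repetition. Then (a) and (d) are clear.

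For $k=1,2$, only finitely many rationals in $S_k$ have denominator at most $T$. As $S_k$ has no isolated points, the other rationals in $S_k$ are still dense in it. This gives (b). Finally, a nonempty open subset of $L_i$ contains a product of one singleton and $n-1$ infinite sets. Its affine span is therefore $A_i$, so it lies in no other hyperplane. This gives \eqref{thin}.
\end{proof}

\section{Real analytic submanifolds}\label{analytic}

Let $\cS$ be as in Theorem \ref{manifolds}. We use two standard facts, for which see \cite{KP}. First, near each of its points $\cS$ is the graph of a real analytic map over some $d$ of the $n$ coordinates. Second (the identity theorem), a real analytic function on a connected real analytic manifold is identically zero if its Taylor series vanishes at one point, and in particular if it vanishes on a nonempty open set.

Consider an open piece of $\cS$ which is such a graph over a product $O\subset\R^d$ of open intervals. Denote the $d$ chosen coordinates by $x_1,\dots,x_d$, and use them to identify the piece with $O$. A {\sl box} in $\cS$ is a set $B=I_1\times\dots\times I_d\subset O$, where the $I_k$ are compact intervals of positive length; we regard the choice of coordinates as part of the box. Every nonempty open subset of $\cS$ contains a box. The {\sl slices} of $B$ are the compact sets
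\[
\{\bx\in B:x_k=r\},\qquad k\in\{1,2\},\ r\in\Q\cap I_k.
\]
Since $x_k$ is one of the coordinates of $\R^n$, such a slice lies in the rational affine hyperplane $\{x_k=r\}$.

\begin{lemma}\label{taylor}
If $L$ is a slice and $A$ is a rational affine hyperplane, then the closure of $(\cS\cap A)\sm L$ meets $L$ in a nowhere dense subset of $L$.
\end{lemma}

\begin{proof}
We may assume that $L=\{r\}\times J$, where $J=I_2\times\dots\times I_d$. Write points of $O$ as $(x_1,\by)$. Let $h$ be the restriction to $\cS$ of an affine function with zero set $A$. Since $\cS\not\subset A$, the Taylor series of $h$ is nonzero at every point. So there is a least $m\ge0$ for which the analytic function $\by\mapsto\partial_1^mh(r,\by)$ is not identically zero. By Taylor's formula,
\[
h(x_1,\by)=(x_1-r)^m\,u(x_1,\by)\quad\text{on }O,
\]
where $u$ is continuous and $u(r,\by)=\partial_1^mh(r,\by)/m!$. By the identity theorem, the points $(r,\by)$ with $\by$ interior to $J$ and $u(r,\by)\ne0$ are dense in $L$. Each of them has a neighborhood in which all zeros of $h$ belong to $L$.
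\end{proof}

\section{Proof of Theorem \ref{manifolds}}\label{manproof}

A hyperplane section of $\cS$ may contain a whole slice along with other points, so the sections themselves cannot serve as the $L'_j$; this difficulty is pointed out in \cite[\S4]{KMW}. Lemma \ref{taylor} allows us simply to remove the slices and take the closure of what is left.

\begin{proof}[Proof of Theorem \ref{manifolds}]
Take a maximal family of pairwise disjoint boxes in $\cS$. It is countable because boxes have nonempty interior in $\cS$, and its union is dense by maximality. Let the $L_i$ be the slices of these boxes, and let the $A_i$ be the corresponding hyperplanes $\{x_k=r\}$. Let the $L'_j$ be the closures in $\cS$ of the sets
\[
(\cS\cap A)\sm\bigcup_iL_i,\qquad A\text{ a rational affine hyperplane},
\]
listed without repetition. Each such closure lies in $A$, and (a) holds by construction. In each box, the rationals with denominator greater than $T$ are dense in $I_1$ and in $I_2$, which gives (b) and (d). Two different slices are either disjoint or meet in a set $\{\bx\in B:x_1=r,\ x_2=r'\}$, which is nowhere dense in both. Together with Lemma \ref{taylor}, this gives \eqref{thin}.
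\end{proof}

\section{Countable intersections}\label{countable}

The argument of \S\ref{mainproof} also proves the abstract theorem of \cite{KMWW}. We state it with the distance functions of all the approximation problems pulled back to one space.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{KMWW}}]\label{many}
Let $Y$ be a nonempty locally compact metric space, and let $\{L_i\}$ and $\mathcal R$ be countable collections of closed subsets of $Y$. For $\ell,s\in\N$, let $d_{\ell,s}:Y\to[0,\infty)$ be continuous, let $h_{\ell,s}>0$, and let $\varphi_\ell:\R_+\to\R_+$ be non-increasing. Suppose that $\bigcup_iL_i$ is dense in $Y$, and that for all $i$, $\ell$ and $R\in\mathcal R$:
\begin{itemize}
\item[\rm(i)] every nonempty open subset of $L_i$ meets some $L_j\not\subset R$;
\item[\rm(ii)] if $R$ contains a nonempty open subset of $L_i$, then $L_i\subset R$;
\item[\rm(iii)] $d_{\ell,s}$ vanishes on $L_i$ for some $s$.
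\end{itemize}
Let $E$ be the set of $y\in Y\sm\bigcup_{R\in\mathcal R}R$ such that, for each $\ell$ and all large $t$, there is $s$ with $h_{\ell,s}\le t$ and $d_{\ell,s}(y)\le\varphi_\ell(t)$. Then $E$ is dense in $Y$. If no $L_i$ has an isolated point, then $E$ is uncountable.
\end{theorem}

\begin{proof}
Let $V\subset Y$ be nonempty and open, and number the $L_i$ so that $L_1$ meets $V$. Put
\begin{align*}
\psi_{\ell,y}(t)&\df\min\{d_{\ell,s}(y):s\le t,\ h_{\ell,s}\le t\},\\
W_{\ell,k}&\df\{y\in Y:\psi_{\ell,y}(k)<\varphi_\ell(k+1)\}.
\end{align*}
By (iii), for fixed $i$ and $\ell$ the open set $W_{\ell,k}$ contains $L_i$ when $k$ is large. Choose $k_\ell$ so that $L_1\cup\dots\cup L_\ell\subset W_{\ell,k}$ for all $k\ge k_\ell$, and let
\[
D\df V\cap\Big(\bigcup_iL_i\Big)\cap\bigcap_{\ell}\bigcap_{k\ge k_\ell}W_{\ell,k},\qquad X\df\overline D.
\]
Then $D\supset V\cap L_1\ne\varnothing$. Each $L_i$ lies in all but finitely many of the sets $W_{\ell,k}$ in this intersection, so \eqref{open} holds. As in Step 1, $\psi_{\ell,y}(t)\le\varphi_\ell(t)$ for all $y\in X$, all $\ell$ and all $t\ge k_\ell$.

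Suppose that $\varnothing\ne U\cap D\subset R$ with $U$ open and $R\in\mathcal R$. By \eqref{open} and (i), $U\cap D$ meets some $L_j\not\subset R$. By \eqref{open} the intersection is open in $L_j$, contrary to (ii). So each $R\cap X$ is nowhere dense in $X$, and Baire's theorem gives a point of $E$ in $X\subset\overline V$. Hence $E$ is dense. If no $L_i$ has an isolated point, then by \eqref{open} neither has $D$, nor therefore $X$. Singletons are then nowhere dense in $X$ too, and $E\cap X$ is uncountable.
\end{proof}

\end{document}
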